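\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}

\newcommand{\Ce}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ESR}{\mathrm{ESR}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ran}[1]{\mathrm{ran}(#1)}
\newcommand{\crit}[1]{\mathrm{crit}(#1)}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Exact structural reflection beyond the least witness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bagaria and L\"ucke proved that several forms of \emph{Exact Structural Reflection} ($\ESR$) and of exactness have the same least witness. We show that these properties are equivalent for each individual pair of cardinals $\kappa<\lambda$, as long as no successor cardinal up to $\kappa$ satisfies the given form of $\ESR$. This bound is sharp. It lies above the first huge cardinal, while all least witnesses lie below that cardinal. We also determine the order of the least witnesses. For a proper class of targets, the characterization of the least witness remains true for $\Pi_n$-definable classes with $n\geq 2$, and consistently fails for $\Pi_1$ and for every $\Sigma_n$ with $n\geq2$. For sequences of length $\omega$ it consistently fails at all levels: an $I2$-embedding yields a model in which sequential $\ESR$ holds for all definable classes, but no cardinal is weakly parametrically exact for an infinite sequence.
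\end{abstract}
\maketitle

\section{Introduction}

Let $\Ce$ be a class of structures of the same type\footnote{Languages are countable and coded by subsets of $V_\omega$. The rank of a structure is the rank of its domain, and a structure of limit rank $\lambda$ is identified with an element of $V_{\lambda+1}$. We cite \cite{BL} by the numbering of its corrected arXiv version.} and let $\kappa<\lambda$ be infinite cardinals. The principle $\ESR_\Ce(\kappa,\lambda)$ of Bagaria and L\"ucke \cite{BL} says that each member of $\Ce$ of rank $\lambda$ receives an elementary embedding from a member of $\Ce$ of rank $\kappa$. One writes $\Gamma(P)$-$\ESR(\kappa,\lambda)$ if this holds for all classes that are $\Gamma$-definable with parameters in $P$. We omit $P$ when it is empty, and we omit the \emph{target} $\lambda$ to say that some target exists. The superscript $ic$ restricts the principle to classes closed under isomorphism.

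Throughout, $\Gamma$ is either $\Pi_n$ with $n\geq1$ or $\Sigma_n$ with $n\geq 2$, and $C^{(n)}$ is the class of all $\theta$ with $V_\theta\prec_{\Sigma_n}V$. We treat the two families of large cardinals from \cite{BL} together.

\begin{definition}\label{def:exact}
A \emph{$\Gamma$-embedding from $\kappa$ to $\lambda$} is an elementary embedding $j:M\to V_\theta$ such that $\lambda<\theta\in C^{(n)}$, $M$ is transitive, $V_\kappa\cup\{\kappa\}\subseteq M$, $j(\kappa)=\lambda$, and
\begin{itemize}
\item[$(*)$] every $\Gamma$-formula with parameters in $M\cap V_{\kappa+1}$ that holds in $M$ holds in $V$.
\end{itemize}
For $\Gamma=\Sigma_n$, we require moreover that $M$ is the transitive collapse of some $X\prec H_\eta$ with $\beth_\kappa<\eta\in C^{(n-1)}$ and $V_\kappa\cup\{\kappa\}\subseteq X$, which implies $(*)$.

The cardinal $\kappa$ is \emph{$\Gamma$-exact for $\lambda$} if every element of $V_{\lambda+1}$ lies in the range of such an embedding. It is \emph{parametrically $\Gamma$-exact for $\lambda$} if these embeddings can be chosen with $j(\crit j)=\kappa$.
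\end{definition}

In the terminology of \cite{BL}, $\Sigma_{n+1}$-exact means \emph{$n$-exact} and $\Pi_n$-exact means \emph{weakly $n$-exact}, and likewise for the parametric versions (see \cite[Corollary 5.5 and Lemma 5.6]{BL} for the choice of $\theta$).

The main theorems of \cite{BL}, Theorems 1.7 and 1.9, concern the five statements listed below (the last four, in the case of $\Sigma_n$). They say that the \emph{least} $\kappa$ satisfying one of them for \emph{some} $\lambda$ does not depend on the statement chosen. Our first result removes the minimality of $\kappa$ and keeps the target fixed.

\begin{theorem}\label{thm:pointwise}
Let $\kappa<\lambda$ be uncountable cardinals, and assume that $\Gamma$-$\ESR(\delta)$ fails for every successor cardinal $\delta\leq\kappa$. Then the following are equivalent:
\begin{enumerate}
\item $\kappa$ is regular and $\Gamma^{ic}$-$\ESR(\kappa,\lambda)$ holds.
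\item $\Gamma$-$\ESR(\kappa,\lambda)$ holds.
\item $\Gamma(V_\kappa)$-$\ESR(\kappa,\lambda)$ holds.
\item $\kappa$ is $\Gamma$-exact for $\lambda$.
\item $\kappa$ is parametrically $\Gamma$-exact for $\lambda$.
\end{enumerate}
The assumption is satisfied whenever there is no huge cardinal below $\kappa$.
\end{theorem}

Since (v) implies that $\kappa$ is inaccessible, the equivalence fails at every successor cardinal satisfying (ii). So Theorem \ref{thm:pointwise} identifies the longest initial segment of the cardinals on which it holds. The next result shows that, if there is a huge cardinal, this segment contains many exact cardinals.

\begin{theorem}\label{thm:huge}
Every huge cardinal $\kappa$ carries a normal ultrafilter $U$ with the following property: for each $\Gamma$ there is $H\in U$ such that, for all $\alpha<\beta$ in $H$, the principle $\Gamma(V_\alpha)$-$\ESR(\alpha,\beta)$ holds both in $V$ and in $V_\kappa$.
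\end{theorem}

In particular, there is no huge cardinal below the least $\kappa$ satisfying one of (i)--(v), and so Theorems \ref{thm:pointwise} and \ref{thm:huge} contain the two theorems of \cite{BL}. Theorem \ref{thm:huge} also gives a positive answer to \cite[Question 10.2]{BL}, which asks whether a huge cardinal suffices for the consistency of $\Sigma_2$-$\ESR$. Beyond $\Pi_1$, the upper bound in \cite{BL} is a hugely $2$-superstrong cardinal.

Let $e(\Gamma)$ be the least $\kappa$ satisfying $\Gamma$-$\ESR(\kappa)$. By \cite[Lemma 7.1]{BL}, we have $e(\Pi_n)<e(\Sigma_{n+1})$. The comparison of $\Sigma_n$ with $\Pi_n$ in \cite[Lemma 5.7]{BL} needs the extra hypothesis $\kappa\in C^{(n)}$. We obtain the order without it.

\begin{theorem}\label{thm:order}
If $n\geq2$ and $e(\Pi_n)$ exists, then $e(\Sigma_n)$ exists and is smaller. Hence, if $\kappa$ is huge, then
\[e(\Pi_1)<e(\Sigma_2)<e(\Pi_2)<e(\Sigma_3)<e(\Pi_3)<\cdots<\kappa.\]
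\end{theorem}

Bagaria and L\"ucke ask about two extensions of their characterization. The first, \cite[Question 10.1]{BL}, concerns $\Pi_n$-$\ESR$ with a proper class of targets. The answer depends on $n$.

\begin{theorem}\label{thm:class}
Consider the following properties of a cardinal $\kappa$:
\begin{itemize}
\item[(a)] $\Gamma$-$\ESR(\kappa,\lambda)$ holds for a proper class of $\lambda$.
\item[(b)] $\Gamma(V_\kappa)$-$\ESR(\kappa,\lambda)$ holds for a proper class of $\lambda$.
\item[(c)] $\kappa$ is parametrically $\Gamma$-exact for a proper class of $\lambda$.
\end{itemize}
\begin{enumerate}
\item If $\Gamma=\Pi_n$ with $n\geq 2$, then a cardinal is the least with {\rm(a)} if and only if it is the least with {\rm(c)}.
\item For every $\Gamma$, a cardinal is the least with {\rm(b)} if and only if it is the least with {\rm(c)}.
\item If $\Gamma$ is $\Pi_1$ or $\Sigma_n$ and there is a $2$-huge cardinal, then there is an inaccessible $\delta$ such that, in $V_\delta$, some cardinal satisfies {\rm(a)} and none satisfies {\rm(c)}.
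\end{enumerate}
\end{theorem}

The second extension concerns the sequential principles $\ESR(\vec\lambda)$, recalled in Section \ref{sec:omega}. The characterization holds for finite sequences \cite[Theorems 9.8 and 9.11]{BL}, and \cite[Question 10.4]{BL} asks about length $\omega$. Here even the existence of parametrically exact cardinals does not follow.

\begin{theorem}\label{thm:omega}
If there is an $I2$-embedding, then there is a transitive set model of $\ZFC$ with a strictly increasing sequence of cardinals $\vec\lambda=\seq{\lambda_m}{m<\omega}$ in which the following hold:
\begin{enumerate}
\item $\Gamma(V_{\lambda_0})$-$\ESR(\vec\lambda)$ holds for every $\Gamma$.
\item For no $\Gamma$ is any cardinal parametrically $\Gamma$-exact for a sequence of length $\omega$.
\end{enumerate}
\end{theorem}

The consistency of $\ESR$ for infinite sequences, \cite[Question 10.3]{BL}, was proved from $I0$ by Aguilera, Bagaria and L\"ucke \cite{ABL}, through their \emph{exacting cardinals}. With Goldberg \cite{ABGL}, they then obtained exacting cardinals from less than $I2$ by Prikry forcing; see also \cite{LP}. The proof of Theorem \ref{thm:omega} builds on that construction. Hou's thesis \cite{Hou} studies further reflection principles in this region and also addresses open questions about $\ESR$. We have not been able to consult its full text and claim no priority where there is overlap; this applies in particular to the answers to Questions 10.1 and 10.2.

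\section{Exact embeddings}

We use the following results from \cite[Proposition 5.3, Corollary 5.5, Proposition 6.3 and Lemma 6.4]{BL}.

\begin{proposition}[Bagaria--L\"ucke]\label{prop:BL}
For $z\in V_\kappa$, the principle $\Gamma(\{z\})$-$\ESR(\kappa,\lambda)$ holds if and only if every element of $V_{\lambda+1}$ lies in the range of a $\Gamma$-embedding from $\kappa$ to $\lambda$ that fixes $z$. If $\kappa$ is parametrically $\Gamma$-exact for $\lambda$, then $\Gamma(V_\kappa)$-$\ESR(\kappa,\lambda)$ holds.
\end{proposition}

By coding, finitely many elements of $V_{\lambda+1}$ can be put into the range at once. If $\kappa\in\ran j$, then $\crit j<\kappa$ and $j(\crit j)\leq\kappa$.

Call $(\varphi,B)$ a \emph{counterexample for $(\kappa,\lambda)$} if $B$ is a structure of rank $\lambda$, $\varphi(B)$ holds, and no structure $A$ of rank $\kappa$ with $\varphi(A)$ embeds elementarily into $B$. If $\varphi\in\Gamma$, such a $B$ is not in the range of any $\Gamma$-embedding from $\kappa$ to $\lambda$. Hence $\Gamma$-$\ESR(\kappa,\lambda)$ holds exactly if there is no counterexample with $\varphi\in\Gamma$, and similarly with parameters. In this form, both $\Gamma$-$\ESR(\kappa,\lambda)$ and $\Gamma(V_\kappa)$-$\ESR(\kappa,\lambda)$ are absolute to every $V_\xi$ with $\lambda<\xi\in C^{(n)}$. In particular, they are $\Sigma_{n+1}$-properties of $(\kappa,\lambda)$.

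For $\Gamma=\Pi_n$, part (ii) of the next lemma is contained in \cite[Lemma 4.11]{BL}.

\begin{lemma}\label{lem:emb}
Let $j:M\to V_\theta$ be a $\Gamma$-embedding from $\kappa$ to $\lambda$ with critical point $\mu<\kappa$, and set $\nu=j(\mu)$.
\begin{enumerate}
\item $\mu$ and $\nu$ are inaccessible, $j\restriction V_\kappa:V_\kappa\to V_\lambda$ is elementary, and every $\alpha<\kappa$ with $j(\alpha)=\alpha$ is smaller than $\mu$.
\item If $\alpha\in\ran j$ is a cardinal with $\mu<\alpha\leq\kappa$, then $\alpha<j(\alpha)$ and $\Gamma$-$\ESR(\alpha,j(\alpha))$ holds.
\item If $\nu<\kappa$, then $\mu$ is huge and $\Gamma$-$\ESR(\nu^+)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $V_\kappa\subseteq M$, the cardinal $\mu$ is measurable and $j(V_\kappa)=V_\lambda$. The last assertion follows from the Kunen Inconsistency, see \cite[Proposition 4.8]{BL}.

(ii) Let $\alpha=j(\bar\alpha)$. Then $\mu\leq\bar\alpha<\kappa$, so $\bar\alpha<\alpha$ by (i), and hence $\alpha<j(\alpha)$. Suppose that there is a counterexample for $(\alpha,j(\alpha))$ with formula $\varphi\in\Gamma$. By elementarity, there is $B\in M$ such that $(\varphi,B)$ is a counterexample for $(\bar\alpha,\alpha)$ in $M$. Then $(\varphi,j(B))$ is a counterexample for $(\alpha,j(\alpha))$ in $V_\theta$, and so in $V$. But $B$ has rank $\alpha$, $\varphi(B)$ holds by $(*)$, and $j$ embeds $B$ elementarily into $j(B)$.

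(iii) All subsets of $\mathcal P(\nu)$ and all $\nu$-sequences of such subsets lie in $V_\kappa$. So $\Set{Y\subseteq\mathcal P(\nu)}{j[\nu]\in j(Y)}$ is a $\mu$-complete normal fine ultrafilter. It concentrates on sets of order type $\mu$, because $j[\nu]$ has order type $j(\mu)$. Thus $\mu$ is huge by \cite[Theorem 24.8]{Kan}. Finally, (ii) applies to $j(\mu^+)=\nu^+\leq\kappa$.
\end{proof}

\begin{lemma}\label{lem:ic}
If $\kappa$ is an uncountable regular cardinal and $\Gamma^{ic}$-$\ESR(\kappa,\lambda)$ holds, then there are a cardinal $\kappa'$ with $\kappa'\leq\kappa\leq\beth_{\kappa'}$ and a $\Gamma$-embedding $j$ from $\kappa'$ to $\lambda$ with $\kappa\in\ran j$.
\end{lemma}

\begin{proof}
For $\Gamma=\Pi_n$, this is part of \cite[Lemma 4.7]{BL}. For $\Gamma=\Sigma_n$, let $\Ce$ consist of the isomorphic copies of structures $\langle X,\in,\alpha,\beta\rangle$ such that $\alpha$ is an uncountable cardinal, $V_\alpha\cup\{\alpha\}\subseteq X$, $|X|=\beth_\alpha$, and $X\prec H_\eta$ for some $\eta\in C^{(n-1)}$ above $\beth_\alpha$. This class is $\Sigma_n$-definable.

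Pick $\lambda<\theta\in C^{(n)}$ and $Y\prec V_\theta$ of size $\beth_\lambda$ with $V_\lambda\cup\{\lambda\}\subseteq Y$. Then $\langle Y,\in,\lambda,\kappa\rangle$ has a copy in $\Ce$ with domain $V_\lambda$. So it receives an elementary embedding from some $\langle X,\in,\kappa',\beta\rangle$ as above that has a copy of rank $\kappa$. As $\kappa$ is regular, $\kappa\leq|X|=\beth_{\kappa'}\leq\beth_\kappa$. Now collapse $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Proposition \ref{prop:BL} gives (v)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Leftrightarrow$(iv). Together with Lemma \ref{lem:emb}(i), it also gives (v)$\Rightarrow$(i).

Assume (iv) and let $A\in V_{\lambda+1}$. Take a $\Gamma$-embedding $j$ from $\kappa$ to $\lambda$ with $A,\kappa\in\ran j$, and set $\nu=j(\crit j)\leq\kappa$. If $\nu<\kappa$, then $\nu^+$ violates our assumption, by Lemma \ref{lem:emb}(iii). So $\nu=\kappa$, and (v) holds.

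Assume (i) and take $\kappa'$ and $j$ from Lemma \ref{lem:ic}. The preimage of $\kappa$ is below $\kappa'$, so $\crit j<\kappa'$ and $\nu=j(\crit j)\leq\kappa\leq\beth_{\kappa'}$. Since $\nu$ is inaccessible, $\nu\leq\kappa'$. As before, our assumption yields $\nu=\kappa'$. Hence $\kappa\leq\beth_\nu=\nu$ and $\kappa'=\kappa$. Now (ii) follows from Lemma \ref{lem:emb}(ii).

For the last assertion, suppose that $\Gamma$-$\ESR(\delta)$ holds for a successor cardinal $\delta$. Take a $\Gamma$-embedding $j$ from $\delta$ to some target with $\delta\in\ran j$. The inaccessible cardinal $j(\crit j)$ is then below $\delta$, so $\crit j<\delta$ is huge.
\end{proof}

\section{Exact cardinals below a huge cardinal}

The function $f$ in the following lemma is included for use in Section \ref{sec:class}.

\begin{lemma}\label{lem:huge}
Let $i:V\to N$ be elementary with critical point $\kappa$, and let $U$ be the derived normal ultrafilter on $\kappa$. Let $f:\kappa\to\kappa$ send each $\alpha$ to an infinite cardinal $f(\alpha)\geq\alpha$. Set $\gamma=i(f)(\kappa)$ and $\delta=i(\gamma)$, and assume that $N$ is closed under $\beth_\delta$-sequences. Then for every set $\Ce\subseteq V_\kappa$ of structures, there is $H\in U$ such that $f(\alpha)<\beta$ and $\ESR_\Ce(f(\alpha),f(\beta))$ hold for all $\alpha<\beta$ in $H$.
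\end{lemma}

The closure assumption holds if $i$ witnesses hugeness and $f$ fixes all infinite cardinals. It holds for every $f$ if $i$ witnesses $2$-hugeness.

\begin{proof}
Set $\Ce_1=i(\Ce)$ and $\Ce_2=i(\Ce_1)$. From $\Ce\subseteq\Ce_1$ we get $\Ce_1\subseteq\Ce_2$. Let $B\in\Ce_2$ have rank $\delta$. The restriction of $i$ to the domain of $B$ lies in $N$. So $N$ satisfies that some member of $i(\Ce_1)$ of rank $i(\gamma)$, namely $B$, embeds elementarily into $i(B)$. By elementarity, there are $A\in\Ce_1\subseteq\Ce_2$ of rank $\gamma$ and an elementary embedding $e:A\to B$.

The target model $N_2$ of $i^2=i\circ i$ is closed under $i(\beth_\delta)$-sequences in $N$, hence under $\beth_\delta$-sequences in $V$. So $e\in N_2$, and therefore $\ESR_{\Ce_2}(\gamma,\delta)$ holds in $N_2$.

Let $R$ be the set of pairs $\alpha<\beta<\kappa$ satisfying the conclusion of the lemma. Since $i^2(f)(\kappa)=\gamma<i(\kappa)$ and $i^2(f)(i(\kappa))=\delta$, we have shown that $(\kappa,i(\kappa))\in i^2(R)$. This means that $\Set{\alpha<\kappa}{(\alpha,\kappa)\in i(R)}\in U$. For each $\alpha$ in this set, $\Set{\beta}{(\alpha,\beta)\in R}\in U$. A diagonal intersection yields $H$.
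\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:huge}]
Let $U$ be derived from an embedding witnessing hugeness, and let $f(\alpha)$ be the least infinite cardinal $\geq\alpha$. For a $\Gamma$-formula $\varphi$ and $z\in V_\kappa$, consider the set of structures $B\in V_\kappa$ such that $\varphi(B,z)$ holds in $V$, and the set of those for which it holds in $V_\kappa$. Let $H_{\varphi,z}\in U$ satisfy Lemma \ref{lem:huge} for both sets. Let $H$ consist of the inaccessible $\alpha<\kappa$ that lie in $H_{\varphi,z}$ for all $\varphi$ and all $z\in V_\alpha$. Then $H\in U$ by normality, and $H$ is as required.
\end{proof}

\section{The $\Sigma_n$-case versus the $\Pi_n$-case}

The domain of a $\Pi_n$-embedding may satisfy false $\Sigma_n$-statements. We get around this by comparing the stages at which counterexamples first appear, as in the usual proofs of the prewellordering property.

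\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $\kappa=e(\Pi_n)$. By \cite[Theorem 1.7]{BL}, there is a $\Pi_n$-embedding $j:M\to V_\theta$ from $\kappa$ to some $\lambda$ whose critical point $\mu$ satisfies $j(\mu)=\kappa$. By $(*)$, every true $\Sigma_n$-statement with parameters in $M\cap V_{\kappa+1}$ holds in $M$. Moreover, two $\Sigma_n$-formulas that exclude each other in $V$ do so in $V_\theta$, and hence in $M$. This gives:
\begin{itemize}
\item[$(**)$] If $\psi$ and $\psi'$ are mutually exclusive $\Sigma_n$-formulas, $\vec p$ is a tuple from $M\cap V_{\kappa+1}$, and one of $\psi(\vec p)$, $\psi'(\vec p)$ is true, then $\psi(\vec p)$ is absolute between $M$ and $V$.
\end{itemize}

For infinite cardinals $\alpha<\beta$, let $s(\alpha,\beta)$ be the least $\xi\in C^{(n-1)}$ above $\beta$, if there is one, such that $V_\xi$ satisfies that there is a counterexample $(\varphi,B)$ for $(\alpha,\beta)$ with $\varphi\in\Sigma_n$. Such a $V_\xi$ computes $C^{(n-1)}\cap\xi$ correctly. Since $n\geq2$, the graph of $s$ is therefore $\Sigma_n$-definable.

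Suppose that $\Sigma_n$-$\ESR(\alpha,\beta)$ fails for all infinite cardinals $\alpha<\beta\leq\kappa$. Then $s$ is defined at all these pairs, because every $V_\xi$ with $\beta<\xi\in C^{(n)}$ sees a counterexample. Let $D(\alpha,\beta,\gamma)$ be the $\Sigma_n$-statement that $s(\alpha,\beta)$ and $s(\beta,\gamma)$ are defined and
\[s(\alpha,\beta)>s(\beta,\gamma).\]
The same statement with $\leq$ in place of $>$ is also $\Sigma_n$, and $M$ is correct about cardinals up to $\kappa$. So by $(**)$, $D$ is absolute between $M$ and $V$ for ordinals up to $\kappa$.

\begin{claim*}
$D(\mu,\kappa,\lambda)$ holds.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $\psi(\alpha,\beta,\varphi,B)$ say that $s(\alpha,\beta)$ is defined and that, in $V_{s(\alpha,\beta)}$, the pair $(\varphi,B)$ is a counterexample for $(\alpha,\beta)$ with $\varphi\in\Sigma_n$. Let $\psi'$ say that $s(\alpha,\beta)$ is defined and $(\varphi,B)$ is not such a pair. Both formulas are $\Sigma_n$.

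The true $\Sigma_n$-statement $\exists\varphi\,\exists B\,\psi(\mu,\kappa,\varphi,B)$ holds in $M$. Let $(\varphi,B)$ witness it there. By $(**)$, $\psi(\mu,\kappa,\varphi,B)$ is true, so $V_{s(\mu,\kappa)}\models\varphi(B)$. By elementarity, $\psi(\kappa,\lambda,\varphi,j(B))$ is true as well. Since $B$ has rank $\kappa$ and embeds elementarily into $j(B)$, we get $V_{s(\kappa,\lambda)}\models\neg\varphi(B)$. But $\Sigma_n$-statements persist upwards between levels $V_\xi$ with $\xi\in C^{(n-1)}$. Hence $s(\kappa,\lambda)<s(\mu,\kappa)$.
\end{proof}

Let $U=\Set{Y\subseteq\mu}{\mu\in j(Y)}$, and define
\[Y_*=\Set{\alpha<\mu}{D(\alpha,\mu,\kappa)},\quad Y_\alpha=\Set{\beta<\mu}{D(\alpha,\beta,\mu)},\quad Y_{\alpha,\beta}=\Set{\gamma<\mu}{D(\alpha,\beta,\gamma)}.\]
These sets have the same definitions in $M$. So the Claim says that $Y_*\in U$. For $\alpha\in Y_*$, the statement $D(\alpha,\mu,\kappa)$ says that $Y_\alpha\in U$. For $\beta\in Y_\alpha$, the statement $D(\alpha,\beta,\mu)$ says that $Y_{\alpha,\beta}\in U$. We can therefore choose
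\[\alpha_0\in Y_*,\qquad\alpha_1\in Y_*\cap Y_{\alpha_0},\qquad\alpha_{k+2}\in Y_*\cap Y_{\alpha_{k+1}}\cap Y_{\alpha_k,\alpha_{k+1}}.\]
Then $\seq{s(\alpha_k,\alpha_{k+1})}{k<\omega}$ is a strictly decreasing sequence of ordinals, a contradiction.

The second assertion of the theorem now follows from \cite[Lemma 7.1]{BL} and Theorem \ref{thm:huge}.
\end{proof}

\section{Proper classes of targets}\label{sec:class}

In Theorem \ref{thm:class}, we always have (c)$\Rightarrow$(b)$\Rightarrow$(a). For the converse directions we use the following consequence of Proposition \ref{prop:BL} and Lemma \ref{lem:emb}(iii): if $\Gamma$-$\ESR(\kappa,\lambda)$ holds and $\kappa$ is not parametrically $\Gamma$-exact for $\lambda$, then some $\Gamma$-embedding from $\kappa$ to $\lambda$ has a huge critical point $\mu<\kappa$. Theorem \ref{thm:huge} provides a cardinal with unboundedly many targets below $\mu$. The issue is whether $V_\mu$ is correct enough to turn these into a proper class.

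\begin{proof}[Proof of Theorem \ref{thm:class}{\rm(i)}]
Let $\Gamma=\Pi_n$ with $n\geq 2$, and let $\kappa$ be least with (a). Let $\lambda$ be a target of $\kappa$ so large that $V_\lambda$ contains witnesses to all true $\Sigma_{n+1}$-statements with parameters in $V_\kappa$. It suffices to show that $\kappa$ is parametrically $\Pi_n$-exact for $\lambda$. Otherwise, let $j:M\to V_\theta$ be a $\Pi_n$-embedding from $\kappa$ to $\lambda$ with a huge critical point $\mu<\kappa$.

\begin{claim*}
$\mu\in C^{(n+1)}$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $\psi$ be $\Pi_n$, let $p\in V_\mu$, and assume $\exists x\,\psi(x,p)$. The least rank $\xi$ of a witness is below $\lambda$ and is definable from $p$ in $V_\theta$. So $\xi=j(\bar\xi)$ for some $\bar\xi<\kappa$, and $M\models\psi(x,p)$ for some $x$ of rank $\bar\xi$. By $(*)$, $\psi(x,p)$ is true. Hence $\bar\xi=\xi$, and $\xi<\mu$ by Lemma \ref{lem:emb}(i). The Tarski--Vaught test completes the proof.
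\end{proof}

By Theorem \ref{thm:huge}, there is $\alpha<\mu$ such that $\Pi_n$-$\ESR(\alpha,\beta)$ holds for unboundedly many $\beta<\mu$. Let $T\in V_\mu$ be the set of pairs $(\varphi,A)$ such that $\varphi$ is $\Pi_n$, $A$ is a structure of rank $\alpha$, and $\varphi(A)$ is true. For a cardinal $\beta>\alpha$, the principle $\Pi_n$-$\ESR(\alpha,\beta)$ is equivalent to the following statement:
\begin{quote}
There is $\xi\in C^{(n-1)}$ above $\beta$ such that, whenever $\varphi$ is $\Pi_n$ and $B$ is a structure of rank $\beta$ with $V_\xi\models\varphi(B)$, some $A$ with $(\varphi,A)\in T$ embeds elementarily into $B$.
\end{quote}
Indeed, for one direction take $\xi\in C^{(n)}$, and for the other use that true $\Pi_n$-statements hold in $V_\xi$. As $n\geq2$, the displayed statement is $\Sigma_n$ in $\beta$ and $T$. So ``$\eta$ bounds the targets of $\alpha$'' is $\Pi_n$ in $\eta$, $\alpha$ and $T$. If such a bound existed, the Claim would provide one below $\mu$, which is impossible. Thus $\alpha<\kappa$ satisfies (a), a contradiction.
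\end{proof}

\begin{lemma}\label{lem:correct}
Let $\Gamma$ be $\Sigma_n$, or $\Pi_1$ with $n=1$. Suppose that the class $S$ of all $\lambda$ with $\Gamma(V_\kappa)$-$\ESR(\kappa,\lambda)$ is proper. Then $V_\kappa\prec V_\lambda$ for all $\lambda\in S$, $S\subseteq C^{(n)}$, and $\kappa\in C^{(n+2)}$.
\end{lemma}

\begin{proof}
Let $\lambda\in S$. Each $z\in V_\kappa$ is fixed by some $\Gamma$-embedding from $\kappa$ to $\lambda$ with $\kappa$ in its range. By Lemma \ref{lem:emb}(i), it follows that $V_\kappa\prec V_\lambda$ and that $\kappa$ is a limit of inaccessibles. Hence $\lambda$ is a limit of inaccessibles, and $\lambda\in C^{(1)}$.

Suppose that $S\subseteq C^{(k)}$, where $1\leq k\leq n$. Every true $\Sigma_{k+2}$-statement with parameters in $V_\kappa$ holds in $V_\lambda$ for all sufficiently large $\lambda\in S$, and so it holds in $V_\kappa$. This implies $\kappa\in C^{(k+2)}$. If $k<n$, then ``$\lambda\notin C^{(k+1)}$'' is a $\Sigma_n$-statement. Were it true for some $\lambda\in S$, elementarity and $(*)$ would give $\kappa\notin C^{(k+1)}$. So $S\subseteq C^{(k+1)}$, and the lemma follows by induction.
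\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}{\rm(ii)}]
By part (i), we may assume that $\Gamma$ is as in Lemma \ref{lem:correct}. Let $\kappa$ be least with (b), and suppose that $\kappa$ is not parametrically $\Gamma$-exact for some $\lambda\in S$. Let $j$ be a $\Gamma$-embedding from $\kappa$ to $\lambda$ with a huge critical point $\mu<\kappa$.

Suppose that $p\in V_\mu$ and $V_\kappa\models\exists x\,\psi(x,p)$. Since $V_\kappa\prec V_\lambda$, the least rank of a witness is the same in $V_\kappa$ and in $V_\lambda$. It is therefore fixed by $j$, and so lies below $\mu$. Hence $V_\mu\prec V_\kappa$ and $\mu\in C^{(n+2)}$.

By Theorem \ref{thm:huge}, some $\alpha<\mu$ satisfies $\Gamma(V_\alpha)$-$\ESR(\alpha,\beta)$ for unboundedly many $\beta<\mu$. This is a $\Sigma_{n+1}$-property of $(\alpha,\beta)$, so it holds for a proper class of $\beta$. This contradicts the minimality of $\kappa$.
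\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}{\rm(iii)}]
Let $\Gamma$ and $n$ be as in Lemma \ref{lem:correct}. Call $\delta$ \emph{good} if it is inaccessible and $V_\delta\prec V_\xi$ for some $\xi\in C^{(n)}$ above $\delta$. This is a $\Sigma_{n+1}$-property. By Lemma \ref{lem:correct}, a cardinal with (c) is good and belongs to $C^{(n+2)}$. So $\ZFC$ proves that, if some cardinal satisfies (c), then there is a proper class of good cardinals.

Let $\kappa$ be $2$-huge. Unboundedly many inaccessible $\alpha<\kappa$ satisfy $V_\alpha\prec V_\kappa$, and all of them are good in $V_\kappa$. Let $f(\alpha)$ be the least cardinal above $\alpha$ that is good in $V_\kappa$. Apply Lemma \ref{lem:huge} to the countably many sets of structures definable over $V_\kappa$ without parameters. We obtain $\alpha<\beta<\kappa$ such that, with $\gamma=f(\alpha)$ and $\delta=f(\beta)$, we have $\gamma<\beta<\delta$ and $V_\kappa\models\Gamma\text{-}\ESR(\gamma,\delta)$.

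Work in $V_\kappa$, and let $\xi$ witness that $\delta$ is good. Then $\Gamma$-$\ESR(\gamma,\delta)$ holds in $V_\xi$. So for each $\eta<\delta$, the model $V_\xi$, and hence $V_\delta$, satisfies that $\gamma$ has a target above $\eta$. Thus $\gamma$ satisfies (a) in $V_\delta$. On the other hand, $\delta\in C^{(n)}$, so every cardinal that is good in $V_\delta$ is good. By the choice of $\delta$, none of them is above $\beta$. Hence no cardinal satisfies (c) in $V_\delta$.
\end{proof}

\section{Sequences of length $\omega$}\label{sec:omega}

Let $\vec\lambda=\seq{\lambda_m}{m<\omega}$ be a strictly increasing sequence of cardinals with supremum $\lambda$, and write $\vec\lambda^{(k)}$ for $\seq{\lambda_{k+m}}{m<\omega}$. A structure with distinguished unary predicates $P_m$ has \emph{type $\vec\lambda$} if it has rank $\lambda$ and each $P_m$ has rank $\lambda_m$. The principle $\ESR_\Ce(\vec\lambda)$ says that each member of $\Ce$ of type $\vec\lambda^{(1)}$ receives an elementary embedding from a member of $\Ce$ of type $\vec\lambda$.

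A cardinal $\kappa<\lambda_0$ is \emph{parametrically $\Gamma$-exact for $\vec\lambda$} if every $A\in V_{\lambda+1}$ is in the range of an elementary embedding $j:M\to H_\theta$ with $j(\crit j)=\kappa$, $j(\kappa)=\lambda_0$, $j(\lambda_m)=\lambda_{m+1}$ for all $m$, and $j(\lambda)=\lambda$. Here $M\supseteq V_\lambda\cup\{\lambda\}$ is transitive, $\theta>\beth_\lambda$ is a cardinal, and both satisfy correctness requirements depending on $\Gamma$ \cite[Definition 9.2]{BL}. We will not need those requirements. Taking $A=\{\kappa,\lambda_0,\lambda_1,\ldots\}$, we obtain an embedding with the following property:
\begin{itemize}
\item[$(\dagger)$] $j:M\to H_\theta$ is elementary, $M\supseteq V_\lambda\cup\{\lambda\}$ is transitive, $\theta>\beth_\lambda$, $j(\lambda)=\lambda$, and the set $\Set{j^m(\crit j)}{m<\omega}$ is cofinal in $\lambda$ and belongs to $M$.
\end{itemize}

Let (H) be the statement that $V_\gamma\models V=\HOD$ for every inaccessible $\gamma$. Call a set $N$ an \emph{$\ESR$-model} if it is a transitive model of $\ZFC+{}$(H) and contains a sequence $\vec\lambda$ such that $N\models\Sigma_n(V_{\lambda_0})\text{-}\ESR(\vec\lambda)$ for all $n<\omega$. We will show that $\ESR$-models exist under $I2$, and also under (H)${}+(\dagger)$. An $\ESR$-model of least rank then witnesses Theorem \ref{thm:omega}.

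\begin{definition}
\begin{enumerate}
\item A pair $(K,j)$ is \emph{suitable} if $K$ is a transitive set model of $\ZFC$, $j:K\to K$ is a non-trivial elementary embedding, $j\restriction x\in K$ for all $x\in K$, and the ordinals $\kappa_m=j^m(\crit j)$ are cofinal in $\lambda=K\cap\mathrm{Ord}$. For a binary relation $E\in K$ on $\kappa_0$, we set $E^j=\bigcup_{m<\omega}j^m(E)$.
\item A \emph{frame at $\gamma$} is a triple $(W,\mathcal U,b)$ such that $W\supseteq V_\gamma\cup\{\gamma\}$ is a transitive model of $\ZFC$ with no inaccessible above $\gamma$, $\mathcal U$ is a normal ultrafilter on $\gamma$ with $\mathcal U\cap W\in W$, and $b:\gamma\to W$ is a bijection. Its \emph{code} is $\Set{(\xi,\zeta)}{b(\xi)\in b(\zeta)}$.
\end{enumerate}
\end{definition}

Note that $E^j\cap(\kappa_m\times\kappa_m)=j^m(E)$. If $\gamma$ is measurable and $\rho$ is the next inaccessible, then collapsing a small elementary submodel of $V_\rho$ containing $V_\gamma\cup\{\gamma,\mathcal U\}$ gives a frame at $\gamma$. If $(K,j)$ is suitable, then each $\kappa_m$ is measurable in $K$, so $K$ has frames at each $\kappa_m$.

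The next lemma adapts the combination of Prikry forcing and absoluteness used in \cite{ABGL}. What matters here is that $\mathcal U$ need not be derived from $j$. The Prikry sequence will be an orbit of $j$, but not necessarily the critical sequence.

\begin{lemma}\label{lem:prikry}
Let $(K,j)$ be suitable with $K\models{\rm(H)}$, and let $E$ be the code of a frame at $\kappa_0$ in $K$. If $E^j$ is well-founded, then there is an $\ESR$-model.
\end{lemma}

\begin{proof}
Let $(W,\mathcal U,b)$ be the frame. Set $W_m=j^m(W)$, $U_m=j^m(\mathcal U\cap W)$, $b_m=j^m(b)$ and $e_m=j^m(j\restriction W)$. The following facts are clear for $m=0$, and follow for all $m$ by elementarity: the map $e_m:W_m\to W_{m+1}$ is elementary, it is the identity on $V_{\kappa_m}^K$, it sends $\kappa_m$ to $\kappa_{m+1}$ and $U_m$ to $U_{m+1}$, and $e_m\circ b_m=b_{m+1}\restriction\kappa_m$.

The direct limit of this system is therefore isomorphic to $(\lambda,E^j)$. Identify it with a transitive set $W_\omega$, with limit maps $e_{m,\omega}$. Then $e_{m,\omega}$ is the identity on $V_{\kappa_m}^K$ and sends $\kappa_m$ to $\lambda$. So $V_\lambda^{W_\omega}=K$, and $U_\omega=e_{0,\omega}(U_0)$ is a normal ultrafilter on $\lambda$ in $W_\omega$. Since $j(e_m(x))=e_{m+1}(j(x))$, the rule
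\[J(e_{m,\omega}(x))=e_{m+1,\omega}(j(x))\]
defines an elementary embedding $J:W_\omega\to W_\omega$. It extends $j$ and fixes every element of $\ran{e_{0,\omega}}$.

In $K$, the set $j[U_0]$ has size at most $\kappa_0$ and is contained in the $\kappa_1$-complete ultrafilter $j(\mathcal U)$. Pick $\lambda_0\in\bigcap j[U_0]$ and set $\lambda_m=j^m(\lambda_0)$. Then $\kappa_m\leq\lambda_m<\kappa_{m+1}$, and $\lambda_m\in e_m(X)$ for all $X\in U_m$. It follows that
\begin{equation}\label{eq:tail}
\lambda_l\in e_{m,\omega}(X)\quad\text{whenever $X\in U_m$ and $l\geq m$.}
\end{equation}
By the Mathias criterion \cite{Mat}, each tail $\vec\lambda^{(k)}$ is generic over $W_\omega$ for Prikry forcing with $U_\omega$. All tails generate the same model $N=W_\omega[\vec\lambda]$. We have $V_\lambda^N=K$, and $N$ has no inaccessible $\geq\lambda$. So $N\models\ZFC+{}$(H).

As $J(U_\omega)=U_\omega$ and $J(\lambda_m)=\lambda_{m+1}$, the map $J$ sends the generic filter of $\vec\lambda$ into that of $\vec\lambda^{(1)}$. Hence it lifts to an elementary embedding $J:N\to N$ with $J(\vec\lambda)=\vec\lambda^{(1)}$. Fix $n$, and let $\chi(z,x)$ be the formula expressing $\Sigma_n(\{z\})$-$\ESR(x)$.

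\begin{claim*}
If $z\in V_{\kappa_0}^K$ and $k<\omega$, then $N\models\chi(z,\vec\lambda^{(k)})$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Since $J(z)=z$, it suffices to treat $k=0$. Suppose that, in $N$, a class $\Ce$ defined from $z$ and a structure $B\in\Ce$ of type $\vec\lambda^{(1)}$ witness that $\ESR_\Ce(\vec\lambda)$ fails. By elementarity, $N$ contains no elementary embedding of a member of $\Ce$ of type $\vec\lambda^{(1)}$ into $J(B)$. In particular, it contains none from $B$.

Let $B_m\in K$ be the intersection of the domain of $B$ with $V_{\lambda_m}^K$. In $N$, form the tree whose $m$-th level consists of the maps from $B_m$ into $J(B)$ that preserve the truth of all formulas from $B$ to $J(B)$, ordered by extension. The maps $j\restriction B_m$ belong to $K$ and form an infinite branch. By the absoluteness of well-foundedness, the tree has an infinite branch in $N$. Its union embeds $B$ elementarily into $J(B)$, a contradiction.
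\end{proof}

Let $\dot g$ be the canonical name for the Prikry sequence. By the Prikry property, $W_\omega$ contains a family $\seq{Y_z}{z\in K}$ of sets in $U_\omega$ such that $(\varnothing,Y_z)$ decides $\chi(\check z,\dot g)$. By elementarity, we can take this family in $\ran{e_{0,\omega}}$. Each $Y_z$ contains a tail of $\vec\lambda$, so by the Claim the decision is positive for $z\in V_{\kappa_0}^K$. If it were negative for some $z$, the least rank of such a $z$ would lie in $\ran{e_{0,\omega}}\cap\lambda=\kappa_0$. So it is always positive.

The set $\Set{\gamma<\lambda}{\gamma\in Y_z\text{ for all }z\in V_\gamma^K}$ belongs to $U_\omega\cap\ran{e_{0,\omega}}$. By \eqref{eq:tail}, it contains every $\lambda_m$. Hence, for all $z\in V_{\lambda_0}^K$, the condition $(\varnothing,Y_z)$ lies in the generic filter of $\vec\lambda$. Thus $N\models\Sigma_n(V_{\lambda_0})\text{-}\ESR(\vec\lambda)$.
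\end{proof}

Recall that an \emph{$I2$-embedding} is a non-trivial elementary embedding $j$ of $V$ into a transitive class containing $V_\lambda$, where $\lambda$ is the supremum of the critical sequence. If $j$ is an $I2$-embedding or satisfies $(\dagger)$, then $(V_\lambda,j\restriction V_\lambda)$ is suitable and $V_{\kappa_0}\prec V_\lambda$ (see \cite[\S24]{Kan}). For $I2$-embeddings, the following lemma is well known.

\begin{lemma}\label{lem:wf}
Let $j$ be an $I2$-embedding or satisfy $(\dagger)$. If $E$ is a well-founded relation on $\kappa_0$ and $E^j$ belongs to the domain of $j$, then $E^j$ is well-founded.
\end{lemma}

\begin{proof}
Comparing restrictions to each $\kappa_m$ shows that $j(E^j)=E^j$. Let $I\subseteq\lambda$ be the ill-founded part of $E^j$. It is the unique set such that each element of $I$ has a predecessor in $I$, while $\lambda\setminus I$ is closed under predecessors and admits an order-preserving map into the ordinals. The domain and the target of $j$ both satisfy that such a set exists, and the description is upwards absolute. Hence $I$ is in the domain of $j$ and $j(I)=I$.

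Suppose that $I\neq\varnothing$. Let $\xi_0=\min(I)$, and let $\xi_{k+1}$ be the least $E^j$-predecessor of $\xi_k$ in $I$. All $\xi_k$ are fixed by $j$, so they lie below $\kappa_0$. They form an infinite descending chain in $E$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:gap}
If {\rm(H)} holds and some embedding satisfies $(\dagger)$, then there is an $\ESR$-model.
\end{proposition}

\begin{proof}
Let $j:M\to H_\theta$ satisfy $(\dagger)$. Since $V_{\kappa_0}\prec V_\lambda$, the model $V_\lambda$ satisfies $V=\HOD$, and it clearly satisfies (H). Let $E_m$ be the code of the least frame at $\kappa_m$ in the canonical well-ordering of $V_\lambda$. Then $j(E_m)=E_{m+1}$. So $(E_0)^j=\bigcup_m E_m$ is definable over $V_\lambda$ from the predicate $\Set{\kappa_m}{m<\omega}$. Both $V_\lambda$ and this predicate belong to $M$, and $M$ satisfies Separation. Hence $(E_0)^j\in M$, and Lemmas \ref{lem:wf} and \ref{lem:prikry} apply.
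\end{proof}

To obtain a first $\ESR$-model we force (H). The argument is standard: it combines generic coding, as in \cite{BT}, with the lifting of rank-into-rank embeddings through Easton iterations, as in \cite{Cor}.

\begin{proposition}\label{prop:I2}
If there is an $I2$-embedding, then there is an $\ESR$-model.
\end{proposition}

\begin{proof}
Let $i$ be an $I2$-embedding whose critical sequence has supremum $\rho$. Collapse a countable elementary submodel of $\langle V_\rho,\in,i\restriction V_\rho\rangle$. By Lemma \ref{lem:wf}, this gives a countable suitable pair $(K,j)$ such that $E^j$ is well-founded for every well-founded relation $E\in K$ on $\kappa_0$. By Lemma \ref{lem:prikry}, it suffices to find a suitable pair with the same property that satisfies (H).

In $K$, let $\delta_\xi$ be the $\xi$-th fixed point of the $\beth$-function and set $c_\xi=\delta_{\xi+1}^+$. Let $\seq{\PP_\xi}{\xi\in\mathrm{Ord}}$ be the Easton support iteration that forces at stage $\xi$ with the lottery sum of $\mathrm{Add}(c_\xi^+,1)$ and $\mathrm{Add}(c_\xi,(2^{c_\xi})^{++})$. The first option makes the GCH hold at $c_\xi$, and the second makes it fail there. We have $|\PP_\xi|<\delta_{\xi+1}$, and the iteration from stage $\xi$ on is $c_\xi$-directed closed. So the iteration preserves the definitions of the $\delta_\xi$ and $c_\xi$, and stage $\xi$ settles the GCH at $c_\xi$. Moreover, $\PP_{\kappa_m}$ has size $\kappa_m$, is $\kappa_m$-c.c., preserves the inaccessibility of $\kappa_m$, and is sent by $j$ to $\PP_{\kappa_{m+1}}$.

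We choose $K$-generic filters $G_m\subseteq\PP_{\kappa_m}$, each extending the previous one, with $j[G_m]\subseteq G_{m+1}$. Any $G_1$ with its restriction $G_0$ will do, since $j$ fixes the conditions in $\PP_{\kappa_0}$. Suppose that $G_{m+1}$ has been chosen. For $p\in G_{m+1}$, we have $j(p)\restriction\kappa_{m+1}=j(p\restriction\kappa_m)\in G_{m+1}$. The remaining parts of the conditions $j(p)$ form a directed subset of $\PP_{\kappa_{m+2}}/G_{m+1}$ of size at most $\kappa_{m+1}$. This set lies in $K[G_{m+1}]$, because $j\restriction\PP_{\kappa_{m+1}}\in K$. Choose $G_{m+2}$ below a lower bound for it.

Now $j$ lifts to compatible embeddings $j_m:K[G_m]\to K[G_{m+1}]$. Let $K_m=V_{\kappa_m}^{K[G_m]}$; later stages do not change this set. Then $j_m(K_m)=K_{m+1}$ and $K_0\prec K_1$, so the $K_m$ form an elementary chain of models of $\ZFC$. Set $K^*=\bigcup_mK_m$ and $j^*=\bigcup_m(j_m\restriction K_m)$. The map $j_m\restriction K_m$ is definable from $j\restriction V^K_{\kappa_m}$ and $G_{m+1}$, so it lies in $K^*$. Thus $(K^*,j^*)$ is suitable.

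Let $\gamma$ be inaccessible in $K^*$, and let $x\in K^*$ be a subset of some $\beta<\gamma$. Then $x$ is added by $\PP_\beta$. As $\PP_\gamma$ is a direct limit, a density argument gives $\eta<\gamma$ such that, for all $\iota<\beta$, the GCH holds at $c_{\eta+\iota}$ if and only if $\iota\in x$. So $x$ is ordinal definable in $V_\gamma^{K^*}$, and $K^*\models{}$(H).

Finally, let $E\in K^*$ be a well-founded relation on $\kappa_0$. Since $(\kappa_0^+)^K$ is preserved, there are a well-ordering $F\in K$ of $\kappa_0$ and an order-preserving map $h:(\kappa_0,E)\to(\kappa_0,F)$ in $K^*$. Then $\bigcup_m(j^*)^m(h)$ is an order-preserving map from $(\lambda,E^{j^*})$ to $(\lambda,F^j)$. So $E^{j^*}$ is well-founded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
By Proposition \ref{prop:I2}, there is an $\ESR$-model $N$ of least rank. It satisfies (i). If (ii) failed in $N$, then $N$ would satisfy (H) and contain an embedding with $(\dagger)$. Proposition \ref{prop:gap}, applied in $N$, would give a set $N'\in N$ that is an $\ESR$-model in $N$. Being an $\ESR$-model is absolute between $N$ and $V$, so this contradicts the choice of $N$.
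\end{proof}

\section{Open questions and concluding remarks}

By Theorem \ref{thm:pointwise}, every model as in Theorem \ref{thm:class}(iii) contains a huge cardinal. Our construction starts from a $2$-huge cardinal.

\begin{question}
What is the exact consistency strength of the failure described in Theorem \ref{thm:class}{\rm(iii)}?
\end{question}

Proposition \ref{prop:gap} shows that, over $\ZFC+{}$(H), the weakest form of parametric exactness for an infinite sequence proves the consistency of $\ESR(\vec\lambda)$ for all definable classes. The essential use of (H) is to choose frames definably.

\begin{question}
Does $\ZFC$, together with a cardinal that is parametrically $\Pi_1$-exact for a sequence of length $\omega$, prove the same consistency statement?
\end{question}

Finally, Theorem \ref{thm:omega} separates reflection from parametric exactness at length $\omega$, but it does not settle the role of parameters in the reflection principles themselves.

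\begin{question}
If $\kappa$ is the least first term of an infinite sequence satisfying $\Gamma$-$\ESR$, is $\kappa$ also the first term of an infinite sequence satisfying $\Gamma(V_\kappa)$-$\ESR$?
\end{question}

\end{document}
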